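\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cycl}{\operatorname{Cycl}}

\begin{document}

\title{Upper bounds for the cyclicity of hyperbolic polycycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma^n$ be a hyperbolic polycycle with $n$ sides of a smooth planar vector field. The known general upper bounds for the number of limit cycles that bifurcate from it are at least exponential in $n^2$. For hyperbolicity ratios in a fixed compact interval of $(0,\infty)$, we bound this number by a polynomial in $n$ and in the logarithm of a condition number of the ratios. The bound holds for all smooth perturbations. We deduce that, outside a set of ratios of measure $\varepsilon$, the cyclicity is at most $C(2n)^n\log^2(1/\varepsilon)$. We also compute the cyclicity exactly, for every $n$, when the ratios are close to one along a non-resonant direction. It then equals the combinatorial lower bound of Buzzi, Gasull and Santana.
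\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $X$ be a planar vector field of class $C^\infty$. A \emph{hyperbolic polycycle} $\Gamma^n$ of $X$ consists of hyperbolic saddles $p_1,\dots,p_n$, with repetitions allowed, and distinct regular orbits $L_1,\dots,L_n$, where $L_k$ runs from $p_{k-1}$ to $p_k$ and $p_0=p_n$. We require that a first return map be defined on one side of it. If $\lambda_k^s<0<\lambda_k^u$ are the eigenvalues at $p_k$, then $r_k=|\lambda_k^s|/\lambda_k^u$ is the \emph{hyperbolicity ratio} of $p_k$. We write $r=(r_1,\dots,r_n)$.

The \emph{cyclicity} $\Cycl(X,\Gamma^n)$ is the supremum of the integers $N$ with the following property: there are smooth vector fields $Y_m$, converging to $X$ with all derivatives on a neighborhood of $\Gamma^n$, that have $N$ limit cycles tending to $\Gamma^n$ in the Hausdorff distance. This number dominates the cyclicity in any smooth family through $X$, and in particular among polynomial vector fields of a given degree.

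Andronov and Leontovich showed that a loop with $r_1\neq1$ has cyclicity at most one. Mourtada \cite{Mou} proved that, under finitely many algebraic conditions on $r$, the cyclicity is bounded by a number $e(n)$. He also found that $e(n)=n$ for $n\leqslant3$ and that $e(4)=5$; see \cite[Chapter 5]{Rou} and \cite[Section 7]{BGS}. For elementary polycycles in generic $k$-parameter families, finiteness is due to Ilyashenko and Yakovenko \cite{IY}. Kaloshin \cite{Kal} gave the bound $2^{25k^2}$, and Kaleda and Shchurov \cite{KS} gave $2^{5n^2+20n}k^{3n}$. The quadratic exponent is that of Khovanskii's theory of fewnomials \cite{Kho}. It already appears for the model equation
\begin{equation}\label{model}
	\Bigl(\cdots\bigl((x^{r_1}+b_1)^{r_2}+b_2\bigr)^{r_3}\cdots\Bigr)^{r_n}+b_n=\alpha x,
\end{equation}
which Panazzolo \cite{Pan} treats by another method. Dukov \cite{Duk} proved that generically each bifurcating limit cycle has multiplicity at most $n$, but this does not bound their number.

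In the opposite direction, Buzzi, Gasull and Santana \cite{BGS}, extending work of Han, Wu and Bi \cite{HWB}, obtained a lower bound in terms of $r$. For a permutation $\pi$ of $\{1,\dots,n\}$ put $R_{i,\pi}=r_{\pi(1)}\cdots r_{\pi(i)}$ and $R_{0,\pi}=R_{1,\pi}^{-1}$. Their Theorem 1 gives
\begin{equation}\label{lower}
	\Cycl(X,\Gamma^n)\geqslant\Delta(\Gamma^n):=\max_\pi\#\bigl\{i\in\{1,\dots,n\}\colon(R_{i,\pi}-1)(R_{i-1,\pi}-1)<0\bigr\}.
\end{equation}
More recently, Liu, Qin and Sun \cite{LQS} found compositions of $n$ maps $x\mapsto a+cx^\nu$ with at least a constant times $n^{1.11}$ isolated fixed points. So no linear bound holds for \eqref{model} in general.

Our aim is to bound the cyclicity from above in terms of the ratios. The idea is to look at the perturbed return map from the inner end of its domain, on a logarithmic scale. Seen in this way, each saddle acts first as a linear map and later as a pure power, and it passes from one regime to the other at most once. Away from these transitions the return map has no inflection points. During the transitions it is close to an analytic function, whose zeros can be counted on a small number of complex discs.

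To state the results, define polynomials in $r$ and $z=(z_1,\dots,z_n)$ by
\begin{equation}\label{Qj}
	Q_1=\sum_{k=1}^n(r_k-1)z_k,\qquad Q_{j+1}=\sum_{k=1}^n z_k\Bigl(-z_k+\sum_{i<k}(r_i-1)z_i\Bigr)\frac{\partial Q_j}{\partial z_k}.
\end{equation}
These are the polynomials used by Dukov \cite{Duk}. Note that $Q_j$ is homogeneous of degree $j$ in $z$. Put
\[
	\kappa(r)=\min\Bigl\{\max_{1\leqslant j\leqslant n}|Q_j(r,z)|\colon z\in[0,1]^n,\ \max_k z_k=1\Bigr\},\qquad
	\Lambda(r)=n^2+\max\Bigl\{0,\log\frac1{\kappa(r)}\Bigr\}.
\]

\begin{theorem}\label{Main1}
	For every $R\geqslant2$ there is $C=C(R)$ such that the following holds for all $n$. If $\Gamma^n$ is a hyperbolic polycycle of $X$ with $r\in[1/R,R]^n$ and $\kappa(r)>0$, then
	\[\Cycl(X,\Gamma^n)\leqslant Cn^2\Lambda(r)\bigl(n+\log\Lambda(r)\bigr).\]
\end{theorem}

For instance, the cyclicity is $O(n^5)$ whenever $\kappa(r)\geqslant e^{-n^2}$. By estimating how often $\kappa$ is small, we remove the quadratic exponent for nearly all ratios.

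\begin{theorem}\label{Main2}
	For every $R\geqslant2$ there is $C=C(R)$ such that the following holds for all $n$ and all $\varepsilon\in(0,\frac12]$. There is a closed semialgebraic set $E\subset[1/R,R]^n$ of Lebesgue measure at most $\varepsilon$ such that
	\[\Cycl(X,\Gamma^n)\leqslant C(2n)^n\log^2(1/\varepsilon)\]
	for every smooth $X$ and every hyperbolic polycycle $\Gamma^n$ of $X$ with $r\in[1/R,R]^n\setminus E$.
\end{theorem}

Thus the cyclicity is at most $C(8n)^n$ outside a set of ratios of measure $2^{-2^n}$. Only ratios are excluded: nothing else is asked of $X$, and the perturbation may be the worst possible one.

Our last result shows that \eqref{lower} is an equality for weakly dissipative saddles. Let $\mathcal A$ be the set of $a\in\R^n$ such that $\sum_{k\in J}a_k\neq0$ for every non-empty $J\subset\{1,\dots,n\}$.

\begin{theorem}\label{Main3}
	For every compact $K\subset\mathcal A$ there is $\tau_0>0$ such that the following holds. If $\Gamma^n$ is a hyperbolic polycycle of $X$ with ratios $r_k=e^{\tau a_k}$, where $a\in K$ and $0<\tau<\tau_0$, then
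	\[\Cycl(X,\Gamma^n)=\Delta(\Gamma^n).\]
\end{theorem}

For each $n$, this determines the cyclicity on an open set of ratios that has density one at $(1,\dots,1)$. We are not aware of an earlier result of this kind for arbitrary $n$.

Two of our tools are borrowed. The fact that the polynomials \eqref{Qj} generically have no common non-trivial zero is due to Dukov; we prove a quantitative form of it. Counting real zeros by comparing the growth of a function on two complex discs is the method of \cite{IY2}. The new ingredients are the monotone system of Section~\ref{Sec3} and the size of the discs to which its solutions extend.

Section~\ref{Sec2} collects what we need about the Dulac and return maps. Section~\ref{Sec3} introduces the limit system, and Section~\ref{Sec4} contains the estimates for it. The theorems are proved in Section~\ref{Sec5}. Section~\ref{Sec6} gives polynomial examples, and Section~\ref{Sec7} discusses what remains open.

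\section{Dulac and return maps}\label{Sec2}

In this section and the next, $Y_m\to X$ is a sequence as in the definition of cyclicity. We pass to subsequences freely and usually omit the index $m$.

\subsection{The Dulac map}

Choose a short section $\ell_k$ transverse to $L_k$, with a smooth coordinate that increases towards the side of the return map, and put $\ell_{n+1}=\ell_1$. For $Y_m$, let $x_k$ be this coordinate, translated so that it vanishes on the stable separatrix of the perturbed saddle $p_k$. The transition from $\ell_k$ to $\ell_{k+1}$ is
\begin{equation}\label{trans}
	x_{k+1}=D_k(x_k)+b_k,\qquad 0<x_k<s_0.
\end{equation}
Here $s_0$ does not depend on $m$, the constant $b_k$ tends to $0$ as $m\to\infty$, and the Dulac map $D_k$ satisfies $D_k'>0$ and $D_k(0^+)=0$. Put
\[\rho_k(s)=\frac{sD_k''(s)}{D_k'(s)}.\]

\begin{proposition}\label{P1}
	Along a subsequence, $(s\partial_s)^j\bigl(\rho_k(s)-(r_k-1)\bigr)\to0$ as $(s,m)\to(0,\infty)$, for every $j\geqslant0$.
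\end{proposition}

\begin{proof}
We may assume that $\|Y_m-X\|_{C^m}\leqslant2^{-m^2}$ near $\Gamma^n$. Take a smooth function $\chi$ supported in $(\frac34,\frac32)$ with $\chi(1)=1$. Then $X_\mu=X+\sum_m\chi(2^m\mu)(Y_m-X)$ is a smooth family with $X_0=X$ and $X_{2^{-m}}=Y_m$.

For a smooth family, the expansion of Mar\'in and Villadelprat \cite[Theorem A and Lemma 4.3]{MV} gives
\[D_k(s,\mu)=s^{r_k(\mu)}\bigl(d(\mu)+\mathcal R(s,\mu)\bigr).\]
Here $d$ is smooth and positive, and there is $\beta>0$ such that, for each $j$, $(s\partial_s)^j\mathcal R=O(s^\beta)$ uniformly for $\mu$ near $0$. Hence $sD_k'=s^{r_k(\mu)}\bigl(r_k(\mu)d(\mu)+\mathcal R_1\bigr)$, where $\mathcal R_1$ obeys the same estimates. The claim follows from $\rho_k+1=s\partial_s\log(sD_k')$.
\end{proof}

\subsection{The return map}

Starting from $x=x_1$, formula \eqref{trans} defines increasing functions $x_k(x)$ and the return map $F(x)=x_{n+1}(x)$. Its domain is the open interval on which $x_1,\dots,x_n\in(0,s_0)$.

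\begin{proposition}\label{P2}
	Let $\gamma_m$ be periodic orbits of $Y_m$ that tend to $\Gamma^n$. For large $m$, the orbit $\gamma_m$ meets $\ell_1$ at a fixed point of $F$, and these fixed points tend to $0$.
\end{proposition}

\begin{proof}
A periodic orbit in the plane meets a transverse section at most once. So $\gamma_m$ meets each $\ell_k$ exactly once, at a point with $x_k\to0$. We must exclude that $x_k<0$ for arbitrarily large $m$. In that case $\gamma_m$ leaves $p_k$ along the unstable separatrix different from $L_{k+1}$. This separatrix must lie in $\Gamma^n$, so it is $L_{j+1}$ for some $j\neq k$ with $p_j=p_k$.

The two visits to $p_k$ split $\Gamma^n$ into a loop $A$, running from $L_{j+1}$ to $L_k$, and a loop $B$. They use opposite sectors of $p_k$, because the sides are distinct. Take an arc of orbit of $X$ that runs along $A$ from one of these sectors to the other, and join its ends to $p_k$ inside the sectors. We get a Jordan curve that meets $\Gamma^n$ only at $p_k$ and separates $A\setminus\{p_k\}$ from $B\setminus\{p_k\}$. Hence $A\cap B=\{p_k\}$. After crossing $\ell_{j+1}$, the orbit $\gamma_m$ therefore stays near $A$ until it returns to $\ell_k$ and closes. It never follows $B$, which is a contradiction.
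\end{proof}

\section{The return map seen from the end of its domain}\label{Sec3}

Let $x^*\geqslant0$ be the left end of the domain of $F$, and let $x_k^*\geqslant0$ be the limit of $x_k(x)$ as $x\downarrow x^*$. At least one of $x_1^*,\dots,x_n^*$ is zero, since otherwise $x^*$ would belong to the domain. We use $t=\log(x-x^*)$ as independent variable and denote $d/dt$ by a dot.

Any fixed small $x>0$ lies in the domain for large $m$, and near it the maps $x_k$ and $F$ converge smoothly to those of $X$. By monotonicity, $x^*\to0$ as $m\to\infty$, and all $x_k\to0$ as $(t,m)\to(-\infty,\infty)$.

For $1\leqslant k\leqslant n$ put
\[
	w_k=\frac{x_k-x_k^*}{x_k}\in(0,1],\qquad v_k=\frac{\dot x_k}{x_k-x_k^*}>0,\qquad z_k=w_kv_k=\frac{\dot x_k}{x_k},
\]
and let $G=\frac{d}{dt}\log F'$. Then $v_1=1$, and $w_k\equiv1$ for at least one $k$. The chain rule gives
\begin{equation}\label{exact}
	\dot w_k=w_k(1-w_k)v_k,\qquad \dot z_k=z_k\Bigl(1-z_k+\sum_{i<k}\rho_i(x_i)z_i\Bigr),\qquad G=\sum_{k=1}^n\rho_k(x_k)z_k.
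\end{equation}
In particular, each $w_k$ is non-decreasing.

To describe the limit of \eqref{exact}, define for $q>0$ and $u\in[0,1]$
\[\phi_q(u)=\Bigl(\int_0^1(1-u\xi)^{q-1}\,d\xi\Bigr)^{-1}=\frac{qu}{1-(1-u)^q}.\]
This function is continuous in $(q,u)$ and monotone in $u$, with $\phi_q(0)=1$ and $\phi_q(1)=q$. For $w\in[0,1]^n$ let
\[V_k(w)=\prod_{i<k}\phi_{r_i}(w_i),\qquad g(w)=\sum_{k=1}^n(r_k-1)w_kV_k(w).\]
At the vertex $\mathbf 1_J$ of the cube, given by the indicator function of $J\subset\{1,\dots,n\}$, the sum telescopes:
\begin{equation}\label{vertex}
	g(\mathbf 1_J)=\prod_{k\in J}r_k-1.
\end{equation}
The \emph{limit system} is
\begin{equation}\label{limit}
	\dot w_k=w_k(1-w_k)V_k(w),\qquad k=1,\dots,n.
\end{equation}
Each coordinate of a solution $w\colon\R\to[0,1]^n$ is identically $0$, is identically $1$, or increases from $0$ to $1$ with values in $(0,1)$. In the last case we call it \emph{active}. We call the solution \emph{admissible} if some coordinate is identically $1$.

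\begin{proposition}\label{P3}
	The following statements hold.
	\begin{enumerate}[label=(\alph*)]
		\item As $(t,m)\to(-\infty,\infty)$, we have $v_k-V_k(w)\to0$ and $G-g(w)\to0$.
		\item Let $t_m\to-\infty$. Along a subsequence, $w(t_m+\cdot)$ converges locally uniformly to an admissible solution $\widehat w$ of \eqref{limit}, and $G(t_m+\cdot)\to g\circ\widehat w$ locally uniformly with all derivatives.
	\end{enumerate}
\end{proposition}

\begin{proof}
For $k<n$, formula \eqref{trans} gives
\[\frac{v_k}{v_{k+1}}=\frac{D_k(x_k)-D_k(x_k^*)}{D_k'(x_k)(x_k-x_k^*)}=\int_0^1\frac{D_k'\bigl((1-w_k\xi)x_k\bigr)}{D_k'(x_k)}\,d\xi.\]
If $|\rho_k-(r_k-1)|\leqslant\eta<r_k$ on $(0,x_k]$, then for $0<\theta\leqslant1$ we have
\[\theta^{r_k-1+\eta}\leqslant\frac{D_k'(\theta x_k)}{D_k'(x_k)}\leqslant\theta^{r_k-1-\eta}.\]
Hence $\phi_{r_k-\eta}(w_k)\leqslant v_{k+1}/v_k\leqslant\phi_{r_k+\eta}(w_k)$. Together with Proposition~\ref{P1}, this proves (a).

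By (a), the functions $v_k$ and $z_k$ are bounded. Moreover
\begin{equation}\label{rhoder}
	\frac{d}{dt}\bigl[(s\partial_s)^j\rho_k\bigr](x_k)=z_k\bigl[(s\partial_s)^{j+1}\rho_k\bigr](x_k).
\end{equation}
Differentiating \eqref{exact} repeatedly, we see that $\dot w_k$ and each derivative of $z_k$ are bounded on $[t_m-T,t_m+T]$, uniformly for large $m$. On these intervals $\rho_k(x_k)\to r_k-1$ with all derivatives. Statement (b) now follows from the Arzel\`a--Ascoli Theorem.
\end{proof}

\begin{proposition}\label{P4}
	Suppose that $r_1\cdots r_n\neq1$ and that $Y_m$ has $N\geqslant2$ limit cycles tending to $\Gamma^n$. Then, for large $m$, the function $G$ has $N-1$ distinct zeros, all tending to $-\infty$ as $m\to\infty$.
\end{proposition}

\begin{proof}
Put $L=\log F'$. For $X$ itself all $w_k$ equal $1$. By Proposition~\ref{P3}(a), applied to the constant sequence, and by \eqref{vertex}, we have $\dot L\to r_1\cdots r_n-1\neq0$ as $t\to-\infty$. So for $X$ we have $L(x)L'(x)<0$ for every small $x>0$. Hence we can choose $\bar x_m\to0$ so slowly that, for $Y_m$, we have $L(\bar x_m)L'(\bar x_m)<0$ and $\bar x_m$ exceeds the $N$ fixed points given by Proposition~\ref{P2}.

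By Rolle's Theorem, $L$ has $N-1$ zeros between these fixed points, and $L'$ has $N-2$ zeros between those. Let $x'$ be the largest of these zeros of $L$. The function $L^2$ vanishes at $x'$ and is strictly decreasing at $\bar x_m$. It therefore has a positive maximum in $(x',\bar x_m)$, which gives one more zero of $L'$.
\end{proof}

We shall also use the following consequence of Rolle's Theorem. If smooth functions with $j$ distinct zeros in a compact interval converge with all derivatives, then the limit has at least $j$ zeros there, counted with multiplicity.

\section{Some technical results}\label{Sec4}

In Sections~\ref{Sec4.1}--\ref{Sec4.3} we assume that $r\in[1/R,R]^n$. The letters $c$ and $C$, with or without indices, denote positive constants that depend only on $R$. Note that $R^{1-n}\leqslant V_k\leqslant R^{n-1}$.

\subsection{A lower bound for the jets}\label{Sec4.1}

\begin{proposition}\label{P5}
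	Let $w$ be an admissible solution of \eqref{limit}, let $t_0\in\R$, and put
	\[f(y)=\frac{g\bigl(w(t_0+\log(1+y))\bigr)}{1+y}.\]
	Then $\max_{0\leqslant j<n}|f^{(j)}(0)|\geqslant\kappa(r)R^{-n^2}$. Moreover, for every non-empty $J$,
	\begin{equation}\label{gap}
		\Bigl|\prod_{k\in J}r_k-1\Bigr|\geqslant\frac{\kappa(r)R^{-n^2}}{n!}.
	\end{equation}
\end{proposition}

\begin{proof}
Put $z_k=w_kV_k$. For $0<u<1$, a direct computation gives
\[u(1-u)\frac{\phi_q'(u)}{\phi_q(u)}=1-\phi_q(u)+(q-1)u.\]
Hence $\frac{d}{dt}\log\phi_{r_i}(w_i)=V_i-V_{i+1}+(r_i-1)z_i$. This also holds when $w_i$ is constant, because both sides then vanish. Summing over $i<k$ and using \eqref{limit}, we obtain
\[\dot z_k=z_k\Bigl(1-z_k+\sum_{i<k}(r_i-1)z_i\Bigr).\]
Therefore $Z(y)=z(t_0+\log(1+y))/(1+y)$ satisfies $Z_k'=Z_k\bigl(-Z_k+\sum_{i<k}(r_i-1)Z_i\bigr)$. Since $f=Q_1(r,Z)$, definition \eqref{Qj} gives $f^{(j-1)}(0)=Q_j(r,z(t_0))$. By admissibility, $\max_kz_k(t_0)\geqslant R^{-n}$, and the first claim follows by homogeneity.

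For \eqref{gap}, take $w\equiv\mathbf 1_J$, so that $f(y)=g(\mathbf 1_J)/(1+y)$, and use \eqref{vertex}.
\end{proof}

\subsection{Zeros on a long interval}\label{Sec4.2}

The speeds $V_k$ may differ by a factor exponential in $n$. For this reason we need an estimate in which the length of the interval enters only through its logarithm.

\begin{proposition}\label{P6}
	Let $\kappa(r)>0$ and let $w$ be an admissible solution of \eqref{limit}. On a compact interval of length $T$, the function $g\circ w$ has at most
	\[C\Lambda(r)\bigl(1+n\log(1+R^nT)\bigr)\]
	zeros, counted with multiplicity.
\end{proposition}

\begin{proof}
If no coordinate is active, then $g\circ w$ is a non-zero constant by \eqref{gap}. So assume that some coordinate is active. For each active $k$ write $w_k=W(\sigma_k)$, where $W(\sigma)=e^\sigma/(1+e^\sigma)$. Then $\dot\sigma_k=V_k$. Put $\Phi_q=\log(\phi_q\circ W)$.

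\emph{Step 1: one saddle.} We have
\[e^{\Phi_q(\zeta)}=\frac{qe^\zeta}{(1+e^\zeta)\bigl(1-(1+e^\zeta)^{-q}\bigr)}=\frac{q}{(1+e^{-\zeta})\bigl(1-e^{-q\zeta}(1+e^{-\zeta})^{-q}\bigr)}.\]
The first expression tends to $1$ as $\operatorname{Re}\zeta\to-\infty$, and the second tends to $q$ as $\operatorname{Re}\zeta\to+\infty$. Both limits are uniform in $\operatorname{Im}\zeta$ and in $q\in[1/R,R]$. Also, $\Phi_q(\sigma)$ is real analytic in $(q,\sigma)$. Hence $\Phi_q$ and $W$ are holomorphic and uniformly bounded on a set
\[\{|\operatorname{Im}\zeta|<c_0\}\cup\{|\operatorname{Re}\zeta|>C_0\}.\]
For a small $c_1\leqslant1$, this set contains the disc of radius $2c_1(1+|\sigma|)$ about every real $\sigma$. By Cauchy's estimate,
\begin{equation}\label{onesaddle}
	|W(\zeta)|\leqslant C_1\quad\text{and}\quad|\Phi_q'(\zeta)|\leqslant\frac{C_1}{1+|\sigma|}\qquad\text{if }\sigma\in\R,\ |\zeta-\sigma|\leqslant c_1(1+|\sigma|).
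\end{equation}

\emph{Step 2: extension of the solution.} For real $t$ define
\[\omega(t)=\sum_{k\text{ active}}\frac{V_k(t)}{1+|\sigma_k(t)|},\qquad\varrho(t)=\frac{c_2}{\omega(t)},\qquad c_2=\min\Bigl\{\frac{c_1}{2},\frac{\log2}{2C_1}\Bigr\}.\]
We claim that all $\log V_k$ and all active $\sigma_k$ extend holomorphically to the points $t+h$ with $|h|\leqslant\varrho(t)$, and that there
\begin{equation}\label{extension}
	\Bigl|\log\frac{V_k(t+h)}{V_k(t)}\Bigr|\leqslant\log2,\qquad|\sigma_k(t+h)-\sigma_k(t)|\leqslant2V_k(t)\varrho(t)\leqslant c_1\bigl(1+|\sigma_k(t)|\bigr).
\end{equation}
We use induction on $k$, starting from $V_1=1$. For each active $k$, the claim about $\sigma_k$ follows from the claim about $V_k$ by integration. If the claims hold for all $i<k$, then \eqref{onesaddle} shows that $\log V_k$ extends and that
\[\Bigl|\log\frac{V_k(t+h)}{V_k(t)}\Bigr|\leqslant\sum_{i<k,\ i\text{ active}}\frac{2C_1V_i(t)\varrho(t)}{1+|\sigma_i(t)|}\leqslant2C_1c_2\leqslant\log2.\]

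\emph{Step 3: zeros in one disc.} Let $M_1$ and $M_2$ be the maxima of $|g\circ w|$ on the closed discs with center $t$ and radii $\varrho(t)$ and $\varrho(t)/4$, respectively. By Step 2, $M_1\leqslant2C_1nR^n$.

Put $y_0=c_2/(8nR^n)$. Since $\omega\leqslant nR^n$, we have $|\log(1+y)|\leqslant2y_0\leqslant\varrho(t)/4$ for $|y|\leqslant y_0$. So the function $f$ of Proposition~\ref{P5}, with $t_0=t$, is holomorphic and bounded by $2M_2$ on $|y|\leqslant y_0$. That proposition and Cauchy's estimate give
\[M_2\geqslant\frac{\kappa(r)R^{-n^2}y_0^{\,n}}{2\,n!}\geqslant e^{-C\Lambda(r)}.\]
A Blaschke factor of the large disc whose zero lies in the small disc has modulus at most $8/17<1/2$ on the small disc. Hence, if there are $j$ zeros in the small disc, the maximum principle gives $M_2\leqslant2^{-j}M_1$. It follows that $j\leqslant C\Lambda(r)$.

\emph{Step 4: the number of discs.} Let $I$ be the given interval and $t_0$ its left end, and put $t_{i+1}=t_i+\varrho(t_i)/4$. By \eqref{extension}, $\omega\geqslant\omega(t_i)/4$ on $[t_i,t_{i+1}]$. So the integral of $\omega$ over this segment is at least $c_2/16$. On the other hand, $\sigma_k(I)$ is an interval of length at most $R^nT$, and therefore
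\[\int_I\omega\,dt=\sum_{k\text{ active}}\int_{\sigma_k(I)}\frac{d\sigma}{1+|\sigma|}\leqslant2n\log(1+R^nT).\]
Thus $I$ is covered by at most $1+Cn\log(1+R^nT)$ of the small discs. Together with Step 3, this proves the proposition.
\end{proof}

\subsection{A polynomial minorant of \texorpdfstring{$\kappa$}{kappa}}\label{Sec4.3}

Put $\nu=\frac12n(n-1)+1$, and let $M$ be the number of monomials of degree $\nu$ in $z_1,\dots,z_n$. Then
\begin{equation}\label{size}
	M=\binom{n(n+1)/2}{n-1}\leqslant\frac{\bigl(n(n+1)/2\bigr)^n}{n!}\leqslant e\Bigl(\frac{en}{2}\Bigr)^n.
\end{equation}

\begin{proposition}\label{P7}
	There is a non-zero polynomial $\Theta\in\mathbb Z[r_1,\dots,r_n]$ of degree at most $nM$ such that
	\[|\Theta(r)|\leqslant M(n^2R)^{nM}\kappa(r)\qquad\text{for all }r\in[1/R,R]^n.\]
\end{proposition}

\begin{proof}
Consider the Macaulay matrix whose rows are the coefficient vectors of the forms $z^\alpha Q_j$, with $1\leqslant j\leqslant n$ and $|\alpha|=\nu-j$. It has $M$ columns. Its entries lie in $\mathbb Z[r]$ and have degree at most $n$.

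For $r_1=\dots=r_n=1+\tau$, definition \eqref{Qj} gives
\[\lim_{\tau\to0}\frac{Q_j}{\tau}=(-1)^{j-1}(j-1)!\,(z_1^j+\dots+z_n^j).\]
The first $n$ power sums generate the same ideal as the elementary symmetric functions. The quotient by this ideal has Hilbert series $\prod_{j=1}^n(1-s^j)/(1-s)$, so it vanishes in degree $\nu$. Hence the matrix has rank $M$ for small $\tau\neq0$. Choose $M$ rows forming a matrix $A(r)$ whose determinant $\Theta(r)$ is not identically zero.

Let $\|Q\|$ be the sum of the absolute values of the coefficients of a form $Q$ in $z$. Then $\|Q_1\|\leqslant nR$ and $\|Q_{j+1}\|\leqslant jnR\|Q_j\|$, so $\|Q_j\|\leqslant(n^2R)^n$ for $j\leqslant n$. Every cofactor of $A(r)$ is therefore at most $(n^2R)^{nM}$ in absolute value.

Let $z$ attain the minimum that defines $\kappa(r)$, and let $\mathbf m$ be the vector of its monomials of degree $\nu$. One entry of $\mathbf m$ equals $1$, and all entries of $A(r)\mathbf m$ are at most $\kappa(r)$ in absolute value. The claim follows from $\Theta\,\mathbf m=\operatorname{adj}(A)\,A\mathbf m$.
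\end{proof}

\subsection{A rule of signs}\label{Sec4.4}

We recall Laguerre's rule \cite[Part V, Problem 80]{PS}. Let $S$ be a bounded piecewise continuous function on $(0,\infty)$ that does not vanish almost everywhere. Then the number of positive zeros of its Laplace transform, counted with multiplicity, is at most the number of sign changes of $S$.

\begin{proposition}\label{P8}
	Let $a\in\mathcal A$ and $A_j=a_1+\dots+a_j$. Let $1\leqslant p\leqslant q\leqslant n$ and $0=\beta_1=\dots=\beta_p<\beta_{p+1}\leqslant\dots\leqslant\beta_q<\infty$. Then the number of real zeros of
	\[t\mapsto\sum_{k=1}^qa_k\frac{e^t}{e^t+\beta_k},\]
	counted with multiplicity, is at most the number of sign changes in $A_p,A_{p+1},\dots,A_q$.
\end{proposition}

\begin{proof}
For $u>0$ put $S(u)=\sum_{\beta_k\leqslant u}a_k$. The successive values of $S$ form a subsequence of $A_p,\dots,A_q$. With $y=e^t$ we have
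\[\sum_{k=1}^q\frac{a_ky}{y+\beta_k}=y\int_0^\infty e^{-ys}\sum_{k=1}^qa_ke^{-\beta_ks}\,ds,\qquad\sum_{k=1}^qa_ke^{-\beta_ks}=s\int_0^\infty e^{-su}S(u)\,du.\]
It remains to apply Laguerre's rule twice.
\end{proof}

\section{Proofs of the main results}\label{Sec5}

\begin{proof}[Proof of Theorem~\ref{Main1}]
Write $\Lambda=\Lambda(r)$, and suppose that $\Cycl(X,\Gamma^n)\geqslant N\geqslant2$. By \eqref{gap} we have $r_1\cdots r_n\neq1$. So Proposition~\ref{P4} gives a sequence $Y_m\to X$ for which $G$ has $N-1$ zeros in $(-\infty,T_m]$, with $T_m\to-\infty$.

We first locate these zeros. For $q\in[1/R,R]$, the functions $\phi_q$ are uniformly H\"older on $[0,1]$ with exponent $1/R$. Hence
\[|g(w)-g(w')|\leqslant C^n\max_k|w_k-w_k'|^{1/R}.\]
Let $\delta$ be the right-hand side of \eqref{gap}, so that $\delta\geqslant e^{-C\Lambda}$. If $C_2$ is large and $\eta=e^{-C_2\Lambda}$, then $\eta<\frac12$, and $|g|\geqslant\delta/2$ at every point whose coordinates are within $\eta$ of those of a vertex $\mathbf 1_J$ with $J\neq\emptyset$. Recall that some $w_k$ is identically $1$. By Proposition~\ref{P3}(a), for large $m$ each of our zeros belongs to one of the $n$ sets
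\[I_k=\{t\leqslant T_m\colon\eta\leqslant w_k(t)\leqslant1-\eta\}.\]

By \eqref{exact} and Proposition~\ref{P3}(a), on $I_k$ we have
\[\frac{d}{dt}\log\frac{w_k}{1-w_k}=v_k\geqsl R^{-n}.\]
So $I_k$ is an interval of length at most $T=2R^n\log(1/\eta)=2C_2R^n\Lambda$, a number that does not depend on $m$. One of these intervals contains at least $(N-1)/n$ zeros of $G$. By Proposition~\ref{P3}(b), there is an admissible solution $\widehat w$ such that $g\circ\widehat w$ has at least $(N-1)/n$ zeros in $[0,T]$, counted with multiplicity. Proposition~\ref{P6} now gives
\[\frac{N-1}{n}\leqslant C\Lambda\bigl(1+n\log(1+2C_2R^{2n}\Lambda)\bigr)\leqslant C'n\Lambda(n+\log\Lambda).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
We use the inequality of Brudnyi and Ganzburg \cite{BG}. If $U\subset\R^n$ is a convex body, $E\subset U$ has positive measure $|E|$, and $P$ is a real polynomial of degree at most $d$, then
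\[\sup_U|P|\leqslant\Bigl(\frac{4n|U|}{|E|}\Bigr)^d\sup_E|P|.\]
Let $\Theta$ be given by Proposition~\ref{P7}, and put $d=nM$, $B=\max\{d,R\}$ and $U=[0,B]^n$. A non-zero polynomial of degree at most $d$ cannot vanish on all of $\{0,\dots,d\}^n$. Since $\Theta$ has integer coefficients, $\sup_U|\Theta|\geqslant1$. Define
\[\theta=\frac12\Bigl(\frac{\varepsilon}{4nB^n}\Bigr)^d,\qquad E=\bigl\{r\in[1/R,R]^n\colon|\Theta(r)|\leqslant\theta\bigr\}.\]
If $|E|\geqslant\varepsilon$, the inequality above would give $1\leqslant\frac12$. Hence $|E|<\varepsilon$.

Let $r\in[1/R,R]^n\setminus E$. Proposition~\ref{P7} yields
\[\log\frac1{\kappa(r)}\leqslant\log(2M)+nM\Bigl(\log(n^2R)+\log(4n)+n\log B+\log\frac1\varepsilon\Bigr).\]
By \eqref{size}, both $\log M$ and $\log B$ are at most $Cn^2$. Therefore $\Lambda(r)\leqslant Cn^4M\log(1/\varepsilon)$ and $n+\log\Lambda(r)\leqslant Cn^2\log(1/\varepsilon)$. By Theorem~\ref{Main1},
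\[\Cycl(X,\Gamma^n)\leqslant Cn^8M\log^2(1/\varepsilon).\]
Since $e/2<2$, inequality \eqref{size} gives $n^8M\leqslant C(2n)^n$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main3}]
By \eqref{lower}, only the upper bound needs a proof. Suppose that it fails. Then there are $\tau_l\downarrow0$, points $a^l\to a$ in $K$, and polycycles $\Gamma_l^n$ with ratios $r_k=\exp(\tau_la_k^l)$ whose cyclicity exceeds $\Delta(\Gamma^n_l)$. For large $l$, each number $R_{i,\pi}-1$ with $i\geqslant1$ has the sign of $A_{i,\pi}=a_{\pi(1)}+\dots+a_{\pi(i)}$. Hence $\Delta(\Gamma^n_l)$ is a constant $\Delta$, given by
\begin{equation}\label{Delta}
	\Delta-1=\max_\pi\bigl(\text{number of sign changes in }A_{1,\pi},\dots,A_{n,\pi}\bigr).
\end{equation}

For each $l$, apply Propositions~\ref{P1}, \ref{P3}(a) and \ref{P4} with $N=\Delta+1$, and keep one perturbation far enough along the sequence. We obtain a function $G_l$ with zeros $t_l^1<\dots<t_l^\Delta$, defined on a half-line that contains $(-\infty,t_l^\Delta+l]$. On the latter set we may require, for all $k$ and all $j\leqslant l$, that
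\begin{equation}\label{diagonal}
	|v_k-V_k(w)|\leqslant\frac1l,\qquad\bigl|\bigl[(s\partial_s)^j(\rho_k-r_k+1)\bigr](x_k)\bigr|\leqslant\frac{\tau_l}{l}.
\end{equation}
As $l\to\infty$, it follows that $v_k\to1$ and $\rho_k(x_k)/\tau_l\to a_k$, uniformly on these sets.

Pass to a subsequence along which each difference $t_l^{i+1}-t_l^i$ is either bounded or tends to infinity. The zeros then split into consecutive groups, numbered $\gamma=1,\dots,h$. Each group has bounded diameter, and the distances between groups tend to infinity. Let $s_l^\gamma$ be the first zero of group $\gamma$.

Equations \eqref{exact}, \eqref{rhoder} and \eqref{diagonal} bound each derivative of $z_k(s_l^\gamma+\cdot)$ uniformly on compact sets. Along a further subsequence, these functions converge with all derivatives. Since $z_k=w_kv_k$, the functions $w_k(s_l^\gamma+\cdot)$ have the same limits. By \eqref{exact}, each limit is a solution of $\dot z=z(1-z)$ with values in $[0,1]$. It therefore equals $e^t/(e^t+\beta_k^\gamma)$ for some $\beta_k^\gamma\in[0,\infty]$. Consequently
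\begin{equation}\label{logistic}
	\frac{G_l(s_l^\gamma+t)}{\tau_l}\longrightarrow\sum_{k=1}^na_k\frac{e^t}{e^t+\beta_k^\gamma},
\end{equation}
locally uniformly with all derivatives.

Put $J_\gamma^-=\{k\colon\beta_k^\gamma=0\}$ and $J_\gamma^+=\{k\colon\beta_k^\gamma<\infty\}$. Since some $w_k$ is identically $1$ for each $l$, the set $J_1^-$ is non-empty. Let $\gamma<h$ and $k\in J_\gamma^+$. By the monotonicity of $w_k$, for every fixed $t$ we have
\[\lim_{l\to\infty}w_k(s_l^{\gamma+1})\geqslant\lim_{l\to\infty}w_k(s_l^\gamma+t)=\frac{e^t}{e^t+\beta_k^\gamma}.\]
Letting $t\to\infty$, we get $k\in J_{\gamma+1}^-$. Thus
\[\emptyset\neq J_1^-\subset J_1^+\subset J_2^-\subset\dots\subset J_h^+.\]
Choose a permutation $\pi$ that has all these sets as initial segments and lists each $J_\gamma^+\setminus J_\gamma^-$ in non-decreasing order of $\beta_k^\gamma$. By \eqref{logistic} and Proposition~\ref{P8}, the number of zeros in group $\gamma$ is at most the number of sign changes in
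\[A_{i,\pi},\qquad\#J_\gamma^-\leqslant i\leqslant\#J_\gamma^+.\]
No sign change is counted for two different groups. So $A_{1,\pi},\dots,A_{n,\pi}$ has at least $\Delta$ sign changes, which contradicts \eqref{Delta}.
\end{proof}

\section{A concrete example}\label{Sec6}

It is shown in \cite[Section 6]{BGS} that, for $n\geqslant3$, any $n$ positive numbers are the ratios of a regular polygon that is a polycycle of a polynomial vector field of degree at most $n$. Combined with Theorem~\ref{Main3}, this gives polycycles of prescribed cyclicity.

\begin{corollary}
	Let $n\geqslant3$ and $1\leqslant N\leqslant n$. There is a polynomial vector field $X$ of degree at most $n$ with a hyperbolic polycycle $\Gamma^n$ such that $\Cycl(X,\Gamma^n)=N$. Every hyperbolic polycycle with $n$ sides whose ratios are close enough to those of $\Gamma^n$ also has cyclicity $N$.
\end{corollary}

\begin{proof}
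Let $a_k=\pm2^k$, with signs chosen so that $a_1,\dots,a_n$ has exactly $N-1$ sign changes. Any non-empty sum of distinct $a_k$ has the sign of its term of largest index. Hence $a\in\mathcal A$. Moreover, the partial sums change sign at most $N-1$ times for every permutation, with equality for the identity. So $\Delta=N$ by \eqref{Delta}. Apply Theorem~\ref{Main3} to a small closed ball $K$ about $a$, and realize the ratios $e^{\tau a_k}$ for some $\tau\in(0,\tau_0)$.
\end{proof}

\section{Final considerations}\label{Sec7}

The bounds of Theorems~\ref{Main1} and~\ref{Main2} also hold for the model equation \eqref{model}, for all $b_1,\dots,b_n$ and $\alpha$. Here we count the solutions on the whole interval where the quantities raised to a power are positive. Indeed, for $D_k(s)=s^{r_k}$ the relations $v_k=V_k(w)$ and $G=g(w)$ are exact for all $t$. The proof of Theorem~\ref{Main1} then bounds the zeros of $F''$, and the number of solutions exceeds that number by at most two.

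Our results fall short of a bound for Mourtada's number $e(n)$, which concerns the worst ratios. Theorem~\ref{Main2} shows only that, within $[1/R,R]^n$, a cyclicity as large as $2^{cn^2}$ could occur just on a set of doubly exponentially small measure. Also, the number $\tau_0$ in Theorem~\ref{Main3} comes from a compactness argument and is not explicit.

Finally, the factor $(2n)^n$ in Theorem~\ref{Main2} comes entirely from the size of the matrix in Proposition~\ref{P7}. We do not know whether $\log(1/\kappa(r))$ is bounded by a polynomial in $n$ for most $r\in[1/R,R]^n$. This question concerns only the explicit polynomials \eqref{Qj}. By Theorem~\ref{Main1}, a positive answer would show that typical hyperbolic polycycles have polynomial cyclicity.

\begin{thebibliography}{99}

\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. \textbf{7} (1973), 345--356.

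\bibitem{BGS} C. Buzzi, A. Gasull and P. Santana, \emph{On the cyclicity of hyperbolic polycycles}, arXiv:2407.20721.

\bibitem{Duk} A. V. Dukov, \emph{Multiplicity of limit cycles that appear after perturbations of hyperbolic polycycles}, arXiv:2201.03652.

\bibitem{HWB} M. Han, Y. Wu and P. Bi, \emph{Bifurcation of limit cycles near polycycles with $n$ vertices}, Chaos Solitons Fractals \textbf{22} (2004), 383--394.

\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Finite cyclicity of elementary polycycles in generic families}, in: Concerning the Hilbert 16th Problem, Amer. Math. Soc. Transl. Ser. 2, vol. 165, 1995, 21--95.

\bibitem{IY2} Yu. Ilyashenko and S. Yakovenko, \emph{Counting real zeros of analytic functions satisfying linear ordinary differential equations}, J. Differential Equations \textbf{126} (1996), 87--105.

\bibitem{KS} P. I. Kaleda and I. V. Shchurov, \emph{Cyclicity of elementary polycycles with fixed number of singular points in generic $k$-parameter families}, St. Petersburg Math. J. \textbf{22} (2011), 557--571.

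\bibitem{Kal} V. Kaloshin, \emph{The existential Hilbert 16-th problem and an estimate for cyclicity of elementary polycycles}, Invent. Math. \textbf{151} (2003), 451--512.

\bibitem{Kho} A. G. Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr., vol. 88, Amer. Math. Soc., 1991.

\bibitem{LQS} J. Liu, C. Qin and X. Sun, \emph{A power lower bound for the Hilbert numbers of planar polynomial vector fields}, arXiv:2611.37789.

\bibitem{MV} D. Mar\'in and J. Villadelprat, \emph{Asymptotic expansion of the Dulac map and time for unfoldings of hyperbolic saddles: general setting}, J. Differential Equations \textbf{275} (2021), 684--732.

\bibitem{Mou} A. Mourtada, \emph{Cyclicit\'e finie des polycycles hyperboliques de champs de vecteurs du plan. Algorithme de finitude}, Ann. Inst. Fourier \textbf{41} (1991), 719--753.

\bibitem{Pan} D. Panazzolo, \emph{Solutions of the equation $a_n+(a_{n-1}+\cdots(a_2+(a_1+x^{r_1})^{r_2}\cdots)^{r_n}=bx$}, arXiv:2405.03179.

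\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Problems and Theorems in Analysis II}, Springer, 1976.

\bibitem{Rou} R. Roussarie, \emph{Bifurcations of Planar Vector Fields and Hilbert's Sixteenth Problem}, Progr. Math., vol. 164, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
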